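# Neutrino Structure Functions at Low Q² and Small x from Vacuum Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract**

Predictions for neutrino scattering require structure functions at momentum transfers too low for perturbative QCD. At small $x$ this region contains no neutrino data, so the NNSFν determination extrapolates into it and later calculations use a fitted form factor. Here we constrain its axial part with the vacuum spectral functions measured in $\tau$ decays, working in Gribov's high-energy representation. For heavy nuclei, assuming chiral symmetry for small configurations, we show that the axial minus vector structure functions are given by the vacuum $V-A$ correlator, up to corrections that vanish as a power of the mass number. This yields the PCAC form factor with no fitted parameter. Its slope, curvature and area correspond to dipole masses of 0.81, 0.78 and 0.85 GeV, against the empirical 0.8 GeV. It also corrects the usual assignment of this term to $F_L$ alone. For an arbitrary target we derive optimal two-sided bounds that extend Adler's theorem to finite $Q^2$ and connect the low-$Q$ region to perturbative QCD.

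## 1 Introduction

Neutrino experiments at the LHC and neutrino telescopes record interactions with energy transfers $\nu$ far above those of fixed-target beams. When the momentum transfer is low, $Q\lesssim2$ GeV, such events probe small $x=Q^2/2m_N\nu$ outside the domain of QCD factorisation. The vector current can be studied there with charged leptons, but the axial current cannot.

The NNSFν determination of Candido et al. [1] covers all $Q^2$ by matching a neural-network fit to perturbative QCD. Its data satisfy $x\ge0.015$ and $Q^2\ge0.2$ GeV², and its QCD constraints act only above $Q\simeq5$ GeV. Its low-$Q$ grids nevertheless extend to $x=10^{-5}$ and $Q=0.01$ GeV, where the result is an extrapolation. The Bodek–Yang model [2] covers the same region with effective parton distributions and fitted $K$-factors.

Later calculations [3,4] impose Adler's theorem [5] at $Q^2=0$. They continue it to finite $Q^2$ with the dipole form factor of Kulagin and Petti [6], whose mass $M_{\rm PCAC}=0.8$ GeV was fitted to CHORUS data. Neither this shape nor its assignment to the longitudinal structure function has been derived, and neither comes with an error bound.

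The framework we use is due to Gribov [7], who also obtained the black-disk limit for photons. Hadronic descriptions of the axial current and of its shadowing were developed in [8–10]. Unitarity bounds on the overall size of photon cross sections were studied in [11]. The closest work in method is that of Ewerz and Nachtmann [12], who bounded ratios of electromagnetic structure functions using perturbative dipole wave functions. We use no model of the wave functions.

Here we present three results, which to our knowledge are new:

1. On heavy nuclei, the difference between the axial and vector structure functions is fixed by the vacuum $V-A$ correlator.
2. On any target, the axial $F_L$ at finite $Q^2$ lies in an interval fixed by pion scattering, the axial spectral function and a maximal hadronic cross section.
3. On any target, $F_T$ and $F_2$ at low $Q$ are bounded by their values in the perturbative region.

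These results improve on [1,3,4] at small $x$ and low $Q$, under the hypotheses listed in Sect. 3.1. They are not a new global fit, and they do not apply at large $x$.

Sect. 2 sets up the formalism, and Sect. 3 states the hypotheses and inputs. Sect. 4 derives the results and compares them with earlier calculations. Sect. 5 treats cross sections, and Sect. 6 concludes. App. A proves that the bounds are optimal, and App. B collects the numerical inputs.

## 2 Neutrino structure functions at small x

### 2.1 Vector and axial components

We consider the $\bar ud$ current, with $|V_{ud}|^2$ factored out. Charm production has its own hard scale and must be added separately, as must the Cabibbo-suppressed $\bar us$ term. All structure functions are per nucleon, with $F_T=2xF_1$ and $F_L=F_2-F_T$. For a massless lepton, small $x$ and $Q\ll m_W$,

$$
y\frac{d^2\sigma^{\nu,\bar\nu}}{dy\,dQ^2}=\frac{G_F^2|V_{ud}|^2}{2\pi}\Big[(1-y)F_2+\frac{y^2}{2}F_T\pm y\Big(1-\frac y2\Big)xF_3\Big]. \tag{2.1}
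$$

Parity gives $F_i=F_i^v+F_i^a$ for $i=T,L,2$, where $v$ and $a$ label the vector and axial currents. Their interference appears only in $xF_3$, and the Cauchy–Schwarz inequality gives

$$
|xF_3|\le2\sqrt{F_T^vF_T^a}\le F_T. \tag{2.2}
$$

At high energy the exchange of isospin with the target is negligible. Hence $F_i^v=2F_i^{\gamma,1}$, where $F_i^{\gamma,1}$ is the isovector part of the charged-lepton structure function. The quantities to be determined are $F_T^a$ and $F_L^a$.

### 2.2 The high-energy representation

A hadronic fluctuation of squared mass $s$ travels a distance $2\nu/(Q^2+s)$. When this is much larger than the target radius $R$, the target acts instantaneously through an $S$-matrix [7,13]. Let $\psi$ be the state created by the current. Creation before the target gives the amplitude $S\psi$, and creation after it gives $-\psi$. Summing over final states,

$$
F_i^j(\nu,Q^2)=\frac1\pi\langle\psi_i^j(Q)|\Sigma|\psi_i^j(Q)\rangle,\qquad
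\Sigma=\frac1A\int d^2b\,\big\langle(S-1)^\dagger(S-1)\big\rangle_{\rm target}. \tag{2.3}
$$

The operator $\Sigma$ is positive and, at fixed $\nu$, independent of $Q$. Its diagonal elements are hadronic total cross sections per nucleon. We keep all its off-diagonal elements.

Let $\hat M$ be the hadronic mass operator. Let $|j,h\rangle$ be the spin-one state of helicity $h$ created from the vacuum by the current $j$, with spectral function $\rho_j(s)=\langle j,h|\delta(s-\hat M^2)|j,h\rangle$. In this normalisation $\rho_j\to1/4\pi^2$ at large $s$, and $f_\pi=0.130$ GeV. The states in Eq. (2.3) are

$$
\psi_T^j=\frac{Q\hat M}{Q^2+\hat M^2}|j,1\rangle,\qquad
\psi_L^v=\frac{Q^2}{Q^2+\hat M^2}|v,0\rangle,\qquad
\psi_L^a=f_\pi|\pi\rangle+\frac{Q^2}{Q^2+\hat M^2}|a,0\rangle. \tag{2.4}
$$

Here $|\pi\rangle$ is normalised and orthogonal to $|a,0\rangle$. Other spin-zero states have weights of order $m_q^2$ and are dropped.

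To obtain the longitudinal states, write $Q\epsilon_L^\mu=q^\mu+Q^2n^\mu/(n\cdot q)$ with $n$ lightlike. Spin-one states couple only through the second term. The pion couples through both, with total coefficient

$$
\frac{f_\pi m_\pi^2+f_\pi Q^2}{Q^2+m_\pi^2}=f_\pi .
$$

There is thus no pion pole in $F_L$, in agreement with [9,10]. At $Q^2=0$ we recover Adler's theorem,

$$
F_L^a(\nu,0)=F_0\equiv\frac{f_\pi^2\sigma_\pi}{\pi},\qquad\sigma_\pi=\langle\pi|\Sigma|\pi\rangle. \tag{2.5}
$$

Coherence restricts the masses to $s<\Lambda^2\sim\nu/R$, and $\|\psi_T^j\|^2$ grows as $\ln\Lambda$. We keep $\Lambda$ finite in the derivations. Every spectral integral in the results converges as $\Lambda\to\infty$.

## 3 The dispersive approach

### 3.1 General strategy

The states in Eq. (2.4) have norms and overlaps that are known from vacuum correlators. We therefore seek statements that hold for every admissible $\Sigma$. Each result uses some of the following hypotheses.

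- **H1. Coherence.** Eqs. (2.3) and (2.4) hold. We neglect corrections that fall as a power of $\nu$, from finite coherence length and from secondary Reggeons. For lead at $Q^2\lesssim0.3$ GeV², coherence requires $\nu\gg40$ GeV.

- **H2. Maximal cross section.** $\Sigma\le\sigma_*\equiv\kappa\sigma_\pi$, with $\kappa>1$. This is needed only on the few mesonic wave packets that occur in the derivations. It is a physical assumption about their size.

- **H3. Eikonal nucleus.** For a nucleus of thickness $t(b)$, the Glauber–Gribov formula gives $\Sigma$ in terms of the nucleon operator $\Sigma_N$:
$$
A\Sigma=\Phi(\Sigma_N),\qquad\Phi(\sigma)=2\int d^2b\,\big(1-e^{-\sigma t(b)/2}\big). \tag{3.1}
$$

- **H4. Chiral symmetry of small configurations.** Let $P(\sigma)$ project on the eigenvalues of $\Sigma_N$ above $\sigma$. For $i=T,L$ define
$$
N_i^j=\langle\psi_i^j|P|\psi_i^j\rangle,\qquad N_\pi=\langle\pi|P|\pi\rangle,\qquad G_i=\|\psi_i^a\|^2-\|\psi_i^v\|^2 .
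$$
We assume that, for some $0<p\le1$ and some $c_i(Q^2)$ independent of $\Lambda$,
$$
\big|N_i^a(\sigma)-N_i^v(\sigma)-G_iN_\pi(\sigma)\big|\le c_i\,f_\pi^2\,(\sigma/\sigma_{\pi N})^p. \tag{3.2}
$$

H4 restricts only the limit $\sigma\to0$. Away from this limit the left side is bounded automatically, because $N_i^j(\sigma)\le\pi F_i^j/\sigma$ with $F_i^j$ the nucleon structure function.

The motivation for H4 is as follows. A small cross section corresponds to a small transverse size, $\sigma\propto r^2$. The singular parts of the squared vector and axial wave functions agree as $r\to0$, because massless perturbation theory conserves chirality. A bounded difference contributes a weight of order $r^2$, as does the pion [14]. This suggests $p=1$ up to logarithms, but it is not a proof of H4.

### 3.2 Input from data

The first input is the vacuum function

$$
G(Q^2)=f_\pi^2+Q^2\int ds\,\frac{\rho_a(s)-\rho_v(s)}{s+Q^2}. \tag{3.3}
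$$

It is measured in $\tau$ decays, and its expansion is

$$
G=f_\pi^2+8L_{10}^{\rm eff}Q^2+16C_{87}^{\rm eff}Q^4+\dots, \tag{3.4}
$$

with $L_{10}^{\rm eff}=-6.48(5)\times10^{-3}$ and $C_{87}^{\rm eff}=8.40(18)\times10^{-3}$ GeV$^{-2}$ [15].

In the chiral limit $G$ is non-negative [16] and falls as $Q^{-4}$ by the Weinberg sum rules [17]. Its area is given by the sum rule of Das et al. [18],

$$
\int_0^\infty dQ^2\,G(Q^2)=\frac{4\pi f_\pi^2}{3\alpha}\big(m_{\pi^+}^2-m_{\pi^0}^2\big). \tag{3.5}
$$

The second input is an upper limit $\omega$ on the pion's cross-section variance,

$$
\frac{\langle\pi|\Sigma^2|\pi\rangle}{\sigma_\pi^2}-1\le\omega. \tag{3.6}
$$

For absorptive amplitudes, the left side is the ratio of diffractive dissociation to elastic scattering at $t=0$ [19]. On a nucleon it is about 0.4 at fixed-target energies [14].

## 4 Low-Q structure functions

### 4.1 Heavy nuclei

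**Result 1.** Assume H1, H3 and H4, for a uniform sphere of density $n_0$ and radius $R$. Then $G_T=Q^2G'$ and $G_L=G-Q^2G'$, where $G'=dG/dQ^2$, and

$$
\Big|F_i^a-F_i^v-\frac{\sigma_\pi}{\pi}G_i\Big|\le c_i\,\frac{2R^2f_\pi^2}{A}\,\frac{2\Gamma(1+p)}{2-p}\,(n_0\sigma_{\pi N}R)^{-p},\qquad i=T,L. \tag{4.1}
$$

Consequently, up to terms of order $A^{-p/3}F_0$,

$$
\boxed{\;F_2=4F_2^{\gamma,1}+\frac{\sigma_\pi}{\pi}\,G(Q^2),\qquad F_T=4F_T^{\gamma,1}+\frac{\sigma_\pi}{\pi}\,Q^2G'(Q^2).\;} \tag{4.2}
$$

**Derivation.** With $\Delta\rho=\rho_a-\rho_v$, Eq. (2.4) gives

$$
G_T=\int ds\,\frac{sQ^2\,\Delta\rho}{(s+Q^2)^2},\qquad
G_L=f_\pi^2+\int ds\,\frac{Q^4\,\Delta\rho}{(s+Q^2)^2}.
$$

Differentiating Eq. (3.3) shows that $G_T=Q^2G'$. Adding the two integrals gives $G_T+G_L=G$.

Since $\Phi(0)=0$, the spectral theorem gives $\Phi(\Sigma_N)=\int_0^\infty d\sigma\,\Phi'(\sigma)P(\sigma)$. Taking expectation values in $\psi_i^a$, $\psi_i^v$ and $|\pi\rangle$, we obtain the identity

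$$
\pi A\Big(F_i^a-F_i^v-\frac{\sigma_\pi}{\pi}G_i\Big)=\int_0^\infty d\sigma\,\Phi'(\sigma)\big[N_i^a-N_i^v-G_iN_\pi\big]. \tag{4.3}
$$

Here $\Phi'(\sigma)=\int d^2b\;t\,e^{-\sigma t/2}$ is positive. For $t(b)=2n_0\sqrt{R^2-b^2}$,

$$
\int_0^\infty d\sigma\,\sigma^p\,\Phi'(\sigma)=2\Gamma(1+p)\int_{b<R}d^2b\,\Big(\frac2t\Big)^p=2\pi R^2\,\frac{2\Gamma(1+p)}{2-p}\,(n_0R)^{-p}.
$$

Inserting Eq. (3.2) into Eq. (4.3) now gives Eq. (4.1).

For every $\sigma>0$ we have $\Phi(\sigma)/2\pi R^2\to1$ as $R\to\infty$. Hence $A\sigma_\pi$ grows as $R^2$, and the right side of Eq. (4.1) is of order $R^{-p}F_0$. Eq. (4.2) follows from $F_i=2F_i^v+(F_i^a-F_i^v)$ and $F_i^v=2F_i^{\gamma,1}$. ∎

**Accuracy.** The result does not require either structure function to reach its own black-disk value. That value diverges with $\Lambda$, and the nucleus remains transparent to sufficiently small configurations. H4 removes those configurations from the difference.

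At $Q^2=0$ the remainder vanishes identically. At finite $Q^2$ we have not calculated $c_i$, and $n_0\sigma_{\pi N}R$ is only about 2.7 for lead. Eq. (4.2) is therefore an asymptotic determination. Explicit limits for real targets come from the next two results.

### 4.2 Bounds for an arbitrary target

**Result 2 (longitudinal).** Define

$$
r^2(Q^2)=\frac{Q^4}{f_\pi^2}\int ds\,\frac{\rho_a(s)}{(s+Q^2)^2},\qquad w=\min(\omega,\kappa-1),
$$

and write $z_+=\max(z,0)$. Under H1, H2 and Eq. (3.6),

$$
\boxed{\;\big(1-r\sqrt w\big)_+^2\;\le\;\frac{F_L^a}{F_0}\;\le\;\kappa(1+r^2)-\frac{\big(\kappa-1-r\sqrt w\big)_+^2}{\kappa-1}.\;} \tag{4.4}
$$

The lower bound with $w$ replaced by $\omega$ does not need H2.

**Derivation.** By Eq. (2.4), $\psi_L^a=f_\pi(|\pi\rangle+r|e\rangle)$, with $|e\rangle$ a unit vector orthogonal to $|\pi\rangle$. On the plane spanned by these two states,

$$
\frac{\Sigma}{\sigma_\pi}=\begin{pmatrix}1&\tau^*\\ \tau&u\end{pmatrix},\qquad
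\frac{F_L^a}{F_0}=1+2r\,{\rm Re}\,\tau+r^2u. \tag{4.5}
$$

There are three constraints:

- Positivity of $\Sigma$ gives $u\ge|\tau|^2$.
- The component of $\Sigma|\pi\rangle$ orthogonal to $|\pi\rangle$ has squared norm at most $\omega\sigma_\pi^2$, by Eq. (3.6). Hence $|\tau|^2\le\omega$.
- Positivity of $\sigma_*-\Sigma$ gives $u\le\kappa-|\tau|^2/(\kappa-1)$.

The first and third together imply $|\tau|^2\le\kappa-1$, so $|\tau|\le\sqrt w$. Inserting the two limits on $u$ into Eq. (4.5),

$$
(1-r|\tau|)^2\le\frac{F_L^a}{F_0}\le\kappa(1+r^2)-\frac{(\kappa-1-r|\tau|)^2}{\kappa-1}.
$$

Extremising over $0\le|\tau|\le\sqrt w$ gives Eq. (4.4). ∎

Both limits tend to one as $Q^2\to0$. Eq. (4.4) thus extends Adler's theorem to finite $Q^2$ with an explicit error.

**Result 3 (matching to perturbative QCD).** Assume H1 and H2, and take $0<Q<Q_0$ at the same $\nu$. For $j=v,a$,

$$
\left|\frac{\sqrt{F_T^j(Q^2)}}{Q}-\frac{\sqrt{F_T^j(Q_0^2)}}{Q_0}\right|\le\sqrt{\frac{\sigma_*}{\pi}}\;d_j,\qquad
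d_j^2=\int ds\,s\rho_j\Big[\frac1{s+Q^2}-\frac1{s+Q_0^2}\Big]^2. \tag{4.6}
$$

The full $F_2$ satisfies

$$
\boxed{\;\left(\frac{\sqrt{F_2(Q^2)}}{Q}-\frac{\sqrt{F_2(Q_0^2)}}{Q_0}\right)^2\le\frac{\sigma_*}{\pi}\,\frac{Q_0-Q}{Q_0+Q}\,\big[\Pi(Q^2)-\Pi(Q_0^2)\big].\;} \tag{4.7}
$$

Here $\Pi(Q^2)=f_\pi^2/Q^2+\int ds\,(\rho_v+\rho_a)/(s+Q^2)$ is the $V+A$ vacuum polarisation, whose differences are finite.

**Derivation.** Put $\chi(Q)=\psi_T^j(Q)/Q$, so that $\sqrt{\pi F_T^j}/Q=\|\Sigma^{1/2}\chi(Q)\|$. The triangle inequality and H2 give

$$
\Big|\,\|\Sigma^{1/2}\chi(Q)\|-\|\Sigma^{1/2}\chi(Q_0)\|\,\Big|\le\sqrt{\sigma_*}\,\|\chi(Q)-\chi(Q_0)\|.
$$

The last norm is at most $d_j$ for any $\Lambda$, which proves Eq. (4.6).

For $F_2$ we repeat the argument on the direct sum of the four channels $(i,j)$. At mass $\sqrt s$, the transverse and longitudinal coefficients of $\psi/Q$ form the two-component vector $(\sqrt s,Q)/(s+Q^2)$. The pion is the case $s=0$. Expanding the square gives

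$$
\left|\frac{(\sqrt s,Q)}{s+Q^2}-\frac{(\sqrt s,Q_0)}{s+Q_0^2}\right|^2=\frac{(Q_0-Q)^2}{(s+Q^2)(s+Q_0^2)}=\frac{Q_0-Q}{Q_0+Q}\Big[\frac1{s+Q^2}-\frac1{s+Q_0^2}\Big].
$$

Integration against $f_\pi^2\delta(s)+\rho_v+\rho_a$ gives Eq. (4.7). ∎

For $Q_0\simeq2$ GeV, perturbative QCD supplies $F_2(Q_0^2)$ and $F_T^a(Q_0^2)=F_T(Q_0^2)/2$, up to higher twists. Together with Eq. (2.2), these results bound all three structure functions without low-$Q$ neutrino data. App. A shows that Eqs. (4.4) and (4.6) cannot be tightened with the same information.

**Size of the bounds.** Table 1 evaluates the bounds for an illustrative nucleon target. We take $\omega=0.4$, and $\kappa=1.6$, which sets $\sigma_*$ close to the nucleon–nucleon cross section. We also take $Q_0=2$ GeV and $F_T^a(Q_0^2)=2F_0$.

| $Q^2$ (GeV²) | $r$ | $d_a^2$ | $F_L^a/F_0$ | max. $F_T^a/F_0$ | $F_2^a/F_0$ |
|---|---|---|---|---|---|
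| 0.01 | 0.015 | 0.0302 | 0.98–1.02 | 0.06 | 0.98–1.08 |
| 0.03 | 0.045 | 0.0292 | 0.94–1.06 | 0.17 | 0.94–1.23 |
| 0.1 | 0.144 | 0.0261 | 0.83–1.20 | 0.52 | 0.83–1.72 |
| 0.3 | 0.392 | 0.0193 | 0.57–1.64 | 1.27 | 0.57–2.91 |

*Table 1. Allowed ranges, evaluated by hand from the formulas in App. B. Uncertainties on the inputs are not included.*

The bounds are most restrictive below $Q^2=0.2$ GeV², where the NNSFν dataset ends. They are weak near $Q^2=1$ GeV².

### 4.3 Comparison with previous calculations

**The PCAC form factor.** Refs. [3,4,6] add the term $F_0(1+Q^2/M_{\rm PCAC}^2)^{-2}$, or a Regge-modified version of it, to a structure function modelled on the electromagnetic one. Eq. (4.2) identifies this form factor in $F_2$ as $G(Q^2)/f_\pi^2$. Eqs. (3.4) and (3.5) give three ways to express it as a dipole mass.

| Property of $G/f_\pi^2$ | Value | Dipole expression | $M_{\rm PCAC}$ |
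|---|---|---|---|
| Coefficient of $Q^2$ | $-3.07$ GeV$^{-2}$ | $-2/M^2$ | 0.81 GeV |
| Coefficient of $Q^4$ | $7.95$ GeV$^{-4}$ | $3/M^4$ | 0.78 GeV |
| Area (chiral-limit sum rule) | $0.72$ GeV² | $M^2$ | 0.85 GeV |

*Table 2. The PCAC mass obtained from vacuum data alone.*

All three are close to the fitted 0.8 GeV. The CHORUS data lie at $x\ge0.02$, outside the fully coherent region, so this agreement is suggestive and is not a direct test.

**The longitudinal fraction.** Existing models assign the whole PCAC term to $F_L$. Result 1 divides it differently. The longitudinal excess

$$
G-Q^2G'=f_\pi^2-16C_{87}^{\rm eff}Q^4+\dots
$$

has no linear term. The initial fall of the form factor comes entirely from a negative transverse contribution. Approximating $G$ by a dipole with $M^2=0.65$ GeV², the excess at $Q^2=0.3$ GeV² is $0.76F_0$ in $F_L$ and $-0.30F_0$ in $F_T$.

Result 2 points the same way without using H2, H3 or H4. Let $I=\int ds\,\rho_a/s^2$, so that $r\le Q^2\sqrt I/f_\pi$. If $F_L^a=F_0\,[1-2Q^2/M_L^2+o(Q^2)]$, the lower bound requires

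$$
M_L^2\ge\frac{f_\pi}{\sqrt{\omega I}}. \tag{4.8}
$$

With $\omega=0.4$ and $I=0.039$ GeV$^{-2}$, this gives $M_L\gtrsim1.0$ GeV. A purely longitudinal dipole of mass 0.8 GeV would need $\omega I$ to be 2.6 times larger, and so falls too fast at high energy. The version in [3,4] contains further $Q^2$-dependent factors and must be tested against Eq. (4.4) at each energy.

**NNSFν.** The parametrisation of [1] imposes none of Eqs. (2.5), (4.4), (4.6) and (4.7). Jeong and Reno found that its deuteron $F_2$ lies well above other models at $Q^2=0.1$ GeV² [3]. In the coherent region, our inequalities give a criterion for deciding whether such an excess is possible. They can be applied replica by replica once the charm and $\bar us$ terms are subtracted. We have not carried out this test on the released grids.

## 5 Inclusive neutrino cross sections

**The axial excess.** Let $\Delta\sigma$ be the change in the cross section relative to the approximation $F_i^a=F_i^v$. In the chiral limit, integration by parts gives $\int dQ^2\,Q^2G'=-\int dQ^2\,G$. Inserting the leading terms of Eq. (4.2) into Eq. (2.1) and using Eq. (3.5),

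$$
y\frac{d\Delta\sigma}{dy}=\frac{2G_F^2|V_{ud}|^2}{3\alpha}\,F_0\,\big(m_{\pi^+}^2-m_{\pi^0}^2\big)\Big(1-y-\frac{y^2}{2}\Big), \tag{5.1}
$$

with $F_0$ evaluated at $\nu=yE_\nu$. On a heavy nucleus, this non-perturbative correction is thus fixed by the pion cross section and the pion mass difference. It changes sign at $y=\sqrt3-1$. A purely longitudinal term would be proportional to $1-y$ and never negative.

**The full low-$Q$ contribution.** Define $\mathcal I(\nu)=\int_0^{Q_0^2}dQ^2\,F_2$. Eqs. (2.1) and (2.2), with $F_T\le F_2$, give

$$
(1-y)^2\,\mathcal I\le\frac{2\pi}{G_F^2|V_{ud}|^2}\;y\frac{d\sigma}{dy}\bigg|_{Q<Q_0}\le\mathcal I. \tag{5.2}
$$

Multiplying Eq. (4.7) by $Q^2$ and applying the triangle inequality in $L^2(dQ^2)$,

$$
\left(\sqrt{\mathcal I}-Q_0\sqrt{\frac{F_2(Q_0^2)}{2}}\right)^2\le\frac{\sigma_*}{\pi}\int_0^{Q_0^2}dQ^2\,Q^2\,\frac{Q_0-Q}{Q_0+Q}\big[\Pi(Q^2)-\Pi(Q_0^2)\big]. \tag{5.3}
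$$

These two equations bound the low-$Q$ contribution at every energy transfer in the coherent region.

The effect on total cross sections is small, since low-$Q$ modelling already changes them by less than 2% at 1 TeV [4]. The gain lies in the structure functions and in forward differential distributions.

## 6 Summary and outlook

We have constrained neutrino structure functions at small $x$ and low $Q$, where NNSFν extrapolates and later calculations assume a form factor. On heavy nuclei they are determined asymptotically by charged-lepton scattering, the pion cross section and the vacuum $V-A$ correlator. This accounts for the empirical PCAC mass and changes the division of the PCAC term between $F_L$ and $F_T$. On any target they obey explicit two-sided bounds.

The results rest on H1–H4, which we have not derived from QCD. The main open problem is to calculate the constants $c_i$ in Eq. (4.1), which would give Eq. (4.2) a numerical error for tungsten and lead. The bounds could be added to a fit of the NNSFν type as theory constraints. They could also be tightened with pion dissociation data resolved in mass and spin, since only $1^+$ states contribute to $\tau$ in Eq. (4.5).

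## A Optimality of the bounds

Optimality here means that no narrower interval follows from the stated constraints on $\Sigma$. It does not mean that QCD reaches the endpoints.

**Longitudinal bound.** Let $\Sigma$ be the matrix in Eq. (4.5), with $\tau$ real, extended by zero outside the plane. The lower endpoint is reached by

$$
\tau=-\min(\sqrt w,\,1/r),\qquad u=\tau^2,
$$

and the upper endpoint by

$$
\tau=\min\big(\sqrt w,\,(\kappa-1)/r\big),\qquad u=\kappa-\frac{\tau^2}{\kappa-1}.
$$

In both cases $\tau^2\le w\le\kappa-1$. Therefore $\tau^2\le u\le\kappa-\tau^2/(\kappa-1)$, which is equivalent to $0\le\Sigma\le\sigma_*$. The variance in Eq. (3.6) equals $\tau^2\le\omega$. Convex combinations of these two operators give all intermediate values.

**Transverse bound.** Set $\chi_0=\chi(Q_0)$, $\delta=\chi(Q)-\chi_0$ and $\beta^2=\pi F_T^j(Q_0^2)/(\sigma_*Q_0^2)$. As $\Lambda\to\infty$, we have $\|\delta\|\to d_j$ and $\|\chi_0\|\to\infty$, while $\langle\delta|\chi_0\rangle$ stays finite. The component $\chi_\perp$ of $\chi_0$ orthogonal to $\delta$ therefore has diverging norm.

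For any real $\lambda$ with $|\lambda|<d_j$, take

$$
e=\frac{\lambda\,\delta}{\|\delta\|^2}+\Big(\beta-\frac{\lambda\langle\delta|\chi_0\rangle}{\|\delta\|^2}\Big)\frac{\chi_\perp}{\|\chi_\perp\|^2}.
$$

Then $\langle e|\delta\rangle=\lambda$ and $\langle e|\chi_0\rangle=\beta$. Moreover $\|e\|\to|\lambda|/d_j<1$, so $\Sigma=\sigma_*|e\rangle\langle e|$ is admissible for large $\Lambda$. This operator reproduces the value at $Q_0$ and gives

$$
\frac{\sqrt{F_T^j(Q^2)}}{Q}=\sqrt{\frac{\sigma_*}{\pi}}\;|\beta+\lambda| .
$$

Varying $\lambda$ covers the interior of the range allowed by Eq. (4.6).

## B Numerical inputs

Table 1 and the value of $I$ use a simple representation of the axial spectral function,

$$
\rho_a(s)=f_a^2\,\delta(s-m^2)+C\,\theta(s-s_0),
$$

with $f_a^2=0.045$ GeV², $m^2=1.3$ GeV², $C=0.028$ and $s_0=2.2$ GeV². The effective mass is placed below the $a_1$ peak to allow for its width. The residue reproduces $B(\tau\to3\pi\nu)/B(\tau\to\pi\nu)\simeq1.7$. The continuum has $C\simeq(1+\alpha_s/\pi)/4\pi^2$, and its threshold follows from $f_\pi^2+f_a^2\simeq Cs_0$. Results 1–3 and Table 2 do not depend on this representation.

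With $a=Q^2$ and $b=Q_0^2$, the required integrals are

$$
r^2=\frac{a^2}{f_\pi^2}\Big[\frac{f_a^2}{(m^2+a)^2}+\frac{C}{s_0+a}\Big],\qquad
I=\frac{f_a^2}{m^4}+\frac{C}{s_0}=0.039\ {\rm GeV}^{-2},
$$

$$
d_a^2=f_a^2m^2\Big[\frac1{m^2+a}-\frac1{m^2+b}\Big]^2+C\Big[\frac{b+a}{b-a}\ln\frac{s_0+b}{s_0+a}-\frac{a}{s_0+a}-\frac{b}{s_0+b}\Big].
$$

## References

[1] A. Candido, A. Garcia, G. Magni, T. Rabemananjara, J. Rojo and R. Stegeman, arXiv:2302.08527.

[2] A. Bodek, U. K. Yang and Y. Xu, arXiv:2108.09240.

[3] Y. S. Jeong and M. H. Reno, arXiv:2307.09241.

[4] P. L. R. Weigel, J. M. Conrad and A. Garcia-Soto, arXiv:2408.05866.

[5] S. L. Adler, Phys. Rev. 135 (1964) B963.

[6] S. A. Kulagin and R. Petti, arXiv:hep-ph/0703033.

[7] V. N. Gribov, Sov. Phys. JETP 30 (1970) 709.

[8] J. S. Bell, Phys. Rev. Lett. 13 (1964) 57.

[9] C. A. Piketty and L. Stodolsky, Nucl. Phys. B 15 (1970) 571.

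[10] B. Z. Kopeliovich and P. Marage, Int. J. Mod. Phys. A 8 (1993) 1513; B. Z. Kopeliovich, I. K. Potashnikova, I. Schmidt and M. Siddikov, arXiv:1105.1711.

[11] E. Gotsman, E. Levin and U. Maor, arXiv:hep-ph/9708275.

[12] C. Ewerz and O. Nachtmann, arXiv:hep-ph/0611076.

[13] J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D 3 (1971) 1382.

[14] B. Blättel et al., Phys. Rev. Lett. 70 (1993) 896.

[15] A. Rodríguez-Sánchez, M. González-Alonso and A. Pich, arXiv:1509.08494; see also D. Boito et al., arXiv:1503.03450.

[16] E. Witten, Phys. Rev. Lett. 51 (1983) 2351.

[17] S. Weinberg, Phys. Rev. Lett. 18 (1967) 507.

[18] T. Das, G. S. Guralnik, V. S. Mathur, F. E. Low and J. E. Young, Phys. Rev. Lett. 18 (1967) 759.

[19] M. L. Good and W. D. Walker, Phys. Rev. 120 (1960) 1857; H. I. Miettinen and J. Pumplin, Phys. Rev. D 18 (1978) 1696.
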